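\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mass}{mass}

\title{Approximating the logical error rate of matching decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomised algorithm that approximates the logical error rate of the minimum-weight matching decoder within relative error $\eps$.
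It works on every bounded-degree decoding graph with two boundaries, whenever the noise rate $p$ is below a constant.
Its running time is polynomial in the size of the graph, in $1/p$ and in $1/\eps$.
In particular, the logical error rate of planar surface codes, with or without faulty measurements, admits an FPRAS at every sufficiently small constant noise rate.
\end{abstract}

\section{Introduction}

In 2002, Dennis, Kitaev, Landahl and Preskill~\cite{DKLP02} showed that the surface code~\cite{BK98} can be decoded by pairing up the violated checks along a minimum-weight matching.
This decoder is now the standard benchmark in quantum error correction.
Its performance is measured by the \emph{logical error rate}, the probability that decoding corrupts the encoded qubit.
When the noise rate is a small constant, the logical error rate is exponentially small in the code distance~\cite{DKLP02,Fow12}.

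The same smallness makes the rate hard to determine.
Plain Monte Carlo needs exponentially many trials.
Counting paths gives rigorous bounds, but they are only tight up to a factor exponential in the distance.
Formulas obtained by counting failing configurations~\cite{WB14,BBKM19,RDB26} capture the regime in which the noise is small relative to the size of the code.
Bravyi and Vargo~\cite{BV13} proposed to sample failing configurations by a Markov chain, and such splitting methods are in wide use (see~\cite{BCCY25}).
However, their efficiency rests on mixing assumptions that have not been proved.
To our knowledge, it has remained open whether the logical error rate of the surface code can be approximated in polynomial time at any constant noise rate below the threshold.
We show that it can, at every sufficiently small noise rate, and on general decoding graphs.

We now define the problem.
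Let $G=(V,E)$ be a connected loopless multigraph with $m$ edges and two \emph{terminals} $s\ne t$.
The terminals stand for the two boundaries of the code, the other vertices for checks, and the edges for faults.
Each edge has a rational weight $w_e$ and a rational probability $p_e$.
The \emph{error set} $X\subseteq E$ contains each edge $e$ independently with probability $p_e$.
Let $\partial X$ be the set of vertices of odd degree in $X$.
The decoder receives the \emph{syndrome} $\partial X\setminus\{s,t\}$ and returns a set $Y\subseteq E$ of minimum weight with this syndrome.
It may break ties by any deterministic polynomial-time rule.
It \emph{fails} if $\partial(X\oplus Y)=\{s,t\}$, where $\oplus$ is symmetric difference.
The logical error rate is
\[
  q:=\Pr[\text{the decoder fails on }X].
\]
For an integer $\kappa\ge2$, we call the input a \emph{$(\kappa,p)$-instance} if every non-terminal vertex has degree at most $\kappa$, and every edge satisfies
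\[
  1\le w_e\le\kappa
  \qquad\text{and}\qquad
  \kappa^{-1}p^{w_e}\le\frac{p_e}{1-p_e}\le\kappa\,p^{w_e}.
\]
The second condition says that the weights are the usual log-likelihood weights, up to scaling and a bounded additive error.
The number $p$ is part of the input.

\begin{theorem}\label{thm:main}
For every $\kappa$ there are a constant $p_0>0$ and a randomised algorithm with the following property.
Given a $(\kappa,p)$-instance with $p\le p_0$, and $\eps\in(0,1]$, it outputs $\widehat q$ such that
\[
  \Pr\bigl[(1-\eps)q\le\widehat q\le(1+\eps)q\bigr]\ge\frac34 .
\]
Its running time is $(m/(p\eps))^{O(1)}$, where the exponent depends only on $\kappa$.
\end{theorem}

Thus the algorithm is a fully polynomial-time randomised approximation scheme (FPRAS) whenever $p$ is a small constant, or is inverse polynomial in $m$.
For example, take a rotated or unrotated planar surface code of any distance, measured for any number of rounds.
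With independent bit flips and measurement errors of the same rate, its decoding graph has unit weights and $\kappa=6$.
The graphs that arise from circuit-level depolarising noise, with $X$ and $Z$ errors decoded separately, are covered by a larger constant $\kappa$.
We use no symmetry or planarity, so defects and inhomogeneous noise are allowed.

Theorem~\ref{thm:main} has limits.
Our $p_0$ is far below the threshold of the decoder, and the exponent is large, so the algorithm is not meant to be practical.
We do not treat codes without boundaries, such as the toric code, or maximum-likelihood decoding.

\subsection{High-level overview of Theorem~\ref{thm:main}}

If faults are erasures, the logical error rate is governed by the probability that the erased edges connect $s$ to $t$~\cite{SBD09}.
This is two-terminal network reliability, for which Feng, Fu and Guo~\cite{FFG26} recently gave an FPRAS.
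They explore the random graph, store pools of partial explorations called snapshots, and restart from the same snapshots many times.
The value predicted by the pools is a martingale, so reuse causes no bias.
Its increments are small because of Harris's inequality: the probability of getting from $s$ to $v$, times that of getting from $v$ to $t$, is at most the answer.
We follow this scheme.

Two things stand in the way.
First, failure is not a connectivity event.
It compares the optima of two matching problems on the whole graph, and errors anywhere may affect the comparison.
Second, failure is not monotone in $X$, so Harris's inequality is unavailable.

\paragraph{Exploring a failure.}
Let the \emph{gap} be the weight of the best wrong correction minus the weight of the best right one.
A failure has gap at most zero, and it has a canonical \emph{witness}, which is an $s$-$t$ path on which at least half of the weight consists of errors.
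We show that almost every failure is \emph{regular}.
This means that every long segment of its witness is nearly a shortest path and contains many errors and many non-errors, and that the errors off the witness are sparse.
The algorithm guesses the witness edge by edge and reveals the errors within logarithmic distance of it.
Snapshots are pooled by their endpoint and by the gap accumulated so far.

\paragraph{Replacing Harris's inequality.}
For a regular configuration, every cycle that can improve a correction is short.
It follows that gaps add up over distant parts of the witness.
Given independent configurations with witnesses from $s$ to $v$ and from $v$ to $t$, we therefore try to paste them together.
The two witnesses may collide, in which case we take a shortcut.
This changes the gap, possibly by a lot.
The key estimate (Lemma~\ref{lem:stability}) is that shifting the gap by $k$ changes the probability by a factor of at most about $p^{-k/2}$.
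At this exchange rate a shortcut always pays for itself, and we obtain a substitute for Harris's inequality (Lemma~\ref{lem:gluing}).

\paragraph{Related work.}
The pools and the prediction martingale are taken from~\cite{FFG26}.
Sample reuse appears earlier in~\cite{ACJR21}, and resampling within the levels of a tree in~\cite{Che92,AV94}.
Chen and Liu~\cite{CL26} extend the result of~\cite{FFG26} to other monotone events by a different method.
Our sparsity argument is a conditional form of the cluster argument of Kovalev and Pryadko~\cite{KP13}.
The double counting in Section~\ref{sec:regular} is in the style of Kesten's pattern theorem~\cite{Kes63}.
Viewing a rare connection as a thin string with short-range interactions is familiar from Ornstein--Zernike theory~\cite{CIV03}, although we use no result from it.

\subsection{Organisation}
Section~\ref{sec:alg} describes the algorithm and states two lemmas, on regularity and on the influence of one sample.
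Section~\ref{sec:martingale} derives Theorem~\ref{thm:main} from them.
Section~\ref{sec:stability} proves the estimate on shifting the gap.
Sections~\ref{sec:regular} and~\ref{sec:influence} prove the two lemmas.

\section{The algorithm}\label{sec:alg}

\subsection{Notation}

\paragraph{Parameters.}
Let $\lambda:=\lfloor\ln(1/p)\rfloor$ and $L:=\lceil\ln(8m/(p\eps))\rceil$.
Then $\lambda\le L$, and our target running time is $e^{O(L)}$.
We use constants $C_1,C_2,C_3,c,C_4$, which depend only on $\kappa$ and are chosen in this order.
The $C_i$ are large integers and $c>0$ is a small rational.
Let
\[
  \theta:=C_3/\lambda,\qquad \ell:=C_4L,\qquad r:=10\ell .
\]
The constant $p_0$ is chosen last, so $\lambda$ is as large as we like in terms of all the others.
Constants hidden in $O(\cdot)$ never depend on the instance, on $p$ or on $\eps$.
When we choose one of the five constants to dominate a hidden constant, the latter depends only on the earlier choices.
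Arithmetic operations and uniform random numbers have unit cost.

\paragraph{Paths and connected sets.}
Write $w(S)$ for the weight of $S\subseteq E$, so that $|S|\le w(S)\le\kappa|S|$.
Let $\dist$ be the weighted distance in $G$, and let $D:=\dist(s,t)$.
Two edges are \emph{adjacent} if they share a non-terminal endpoint.
\emph{Connected} sets of edges and \emph{components} always refer to this relation.
A set of edges is \emph{coloured} if each of its edges is declared an error or a non-error.
Since degrees are bounded,
\begin{equation}\label{eq:count}
  \text{there are at most $me^{O(j)}$ coloured connected sets with at most $j$ edges,}
\end{equation}
and they can be listed in time $m^{O(1)}e^{O(j)}$.
For any $Y,Y'\subseteq E$,
\begin{equation}\label{eq:ratio}
  \Pr[X=Y]\le\kappa^{|Y\oplus Y'|}\,p^{w(Y)-w(Y')}\Pr[X=Y'].
\end{equation}

A \emph{path} always means a simple path with no terminal in its interior.
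We identify it with its set of edges, and it is \emph{trivial} if it has none.
(Distances may use routes through terminals.)
A \emph{segment} is a subpath, and $Q[y,z]$ is the segment of $Q$ from $y$ to $z$.
The \emph{excess} of a path $J$ with ends $y,z$ is $\ex(J):=w(J)-\dist(y,z)$.
By the triangle inequality, edge-disjoint segments of $J$ have total excess at most $\ex(J)$.
We also use the \emph{covering property} of intervals: any family of segments of a path contains two subfamilies, each pairwise edge-disjoint, that together have the same union.

\subsection{Gaps and witnesses}

Break ties between sets of equal weight by adding $\delta2^{-i}$ to the weight of the $i$-th edge, for a sufficiently small $\delta>0$.
The word \emph{lightest} refers to these perturbed weights.
Let $M(Y)$ be the lightest set with $\partial M(Y)=\partial Y$, and let $f(Y):=w(M(Y))$.
Both are computable in polynomial time~\cite{EJ73}.
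We have $|f(Y\oplus Y')-f(Y)|\le f(Y')\le w(Y')$.
Moreover, every subset $Y'$ of $M(Y)$ satisfies $M(Y')=Y'$, since otherwise $M(Y)$ could be improved.

The \emph{gain} of a set $K$ is $\gain_Y(K):=w(K\cap Y)-w(K\setminus Y)$.
A simple cycle of $G$ is \emph{$Y$-heavy} if its gain is nonnegative.
The set $K(Y):=Y\oplus M(Y)$ is the unique set with empty boundary of maximum perturbed gain.
Hence it is an edge-disjoint union of $Y$-heavy cycles, and
\begin{equation}\label{eq:gain}
  f(Y)=w(Y)-\gain_Y(K(Y))=w(Y)-\max_{K:\,\partial K=\emptyset}\gain_Y(K).
\end{equation}

Let $y,z$ be vertices, and let $Q_0$ be any set with $\partial Q_0=\{y\}\oplus\{z\}$.
The \emph{$(y,z)$-gap} of $X$ is
\[
  g_{yz}(X):=f(X\oplus Q_0)-f(X).
\]
The \emph{$(y,z)$-witness} of $X$ is the lightest $y$-$z$ path in $X\oplus M(X\oplus Q_0)$, if there is one.
It is coloured by $X$.
For $y=z$ the gap is zero and the witness is trivial.
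We write $g:=g_{st}$, and $P$ for the $(s,t)$-witness, which always exists.
Let $F(k):=\Pr[g(X)\le k]$.
The decoder fails if $g(X)<0$ and succeeds if $g(X)>0$, so $F(-1)\le q\le F(0)$.

\begin{lemma}[Changing the errors on a witness]\label{lem:surgery}
Let $Q$ be the $(y,z)$-witness of $X$, and let $A:=Q\cap X$ and $B:=Q\setminus X$.
\begin{enumerate}[label=(\alph*)]
\item If $J\subseteq Q$ and $X':=X\setminus J$, then
\[
  f\bigl(X'\oplus(Q\setminus J)\bigr)-f(X')\le g_{yz}(X)+w(A\cap J)-w(B\cap J).
\]
In particular, taking $J=Q$ gives $w(A)\ge(w(Q)-g_{yz}(X))/2$.
\item If moreover $Q\setminus J$ is a segment with ends $y',z'$, then it is the $(y',z')$-witness of $X'$.
\item If $Y\subseteq B$ and $X':=X\cup Y$, then $Q$ is the $(y,z)$-witness of $X'$, and
\[
  g_{yz}(X')\le g_{yz}(X)-2w(Y)+\gain_{X'}(K),
\]
where $K$ is an edge-disjoint union of $X'$-heavy cycles, each containing an edge of $Y$.
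\end{enumerate}
\end{lemma}

\begin{proof}
Let $M:=M(X\oplus Q)$.
As $Q\subseteq X\oplus M$, we have $M\cap Q=B$.

In (a), the set $M\setminus J$ has the same boundary as $X'\oplus(Q\setminus J)$, and it is the lightest such set because it is a subset of $M$.
Its weight is $w(M)-w(B\cap J)$, while $f(X')\ge f(X)-w(A\cap J)$.
In (b), the witness is thus chosen in $(X\oplus M)\setminus J$.
A lighter $y'$-$z'$ path there would give a lighter $y$-$z$ path in $X\oplus M$.

In (c), likewise $M(X'\oplus Q)=M\setminus Y$, and $X'\oplus(M\setminus Y)=X\oplus M$.
Decompose $K(X')$ into cycles and let $K$ be the union of those that contain an edge of $Y$.
The other cycles have the same gain for $X$ as for $X'$.
By~\eqref{eq:gain}, $f(X')\ge f(X)+w(Y)-\gain_{X'}(K)$.
\end{proof}

By part~(a), \eqref{eq:count} and a union bound over coloured paths, for all real $k$ and $h\ge0$,
\begin{equation}\label{eq:long}
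  \Pr[g(X)\le k\text{ and }w(P)\ge h]\le me^{O(h)}p^{(h-k)/2}.
\end{equation}

\subsection{Reduction to large distance}

Split a shortest $s$-$t$ path $Q$ into two segments $A$ and $B$, each of weight at most $D/2+\kappa$.
For every $Y\subseteq E\setminus Q$, the sets $Y\cup A$ and $Y\cup B$ have the same syndrome, and the decoder fails on exactly one of them.
Hence
\begin{equation}\label{eq:lower}
  q\ge e^{-O(D+L)}p^{D/2}.
\end{equation}

Suppose that $D\le5\kappa r$, so that $D=O(L)$.
List all coloured $s$-$t$ paths of weight at most $2D+L$ on which the errors carry at least half of the weight.
By~\eqref{eq:long} and~\eqref{eq:lower}, the failures that agree with no listed path have probability at most $e^{-L}q$.
The probabilities of the listed colourings have sum $\Sigma\le e^{O(L)}p^{D/2}\le e^{O(L)}q$.
We use the estimator of Karp, Luby and Madras~\cite{KLM89}.
Draw a listed colouring in proportion to its probability, and draw the rest of $X$.
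If the decoder fails, output $\Sigma$ divided by the number of listed colourings that agree with $X$, and otherwise output $0$.
The output lies in $[0,\Sigma]$ and its mean lies in $[(1-e^{-L})q,q]$.
Averaging $e^{O(L)}$ copies proves Theorem~\ref{thm:main} in this case.
From now on we assume
\begin{equation}\label{eq:SA}\tag{SA}
  D>5\kappa r .
\end{equation}

\subsection{Regular failures and snapshots}

\begin{definition}[Regularity]
A set $W\subseteq E$ is \emph{$C$-sparse} if every connected set of at most $L$ edges contains at most $CL/\lambda$ edges of $W$.
A coloured path with errors $A$ and non-errors $B$ is \emph{regular} if each of its segments $J$ with $w(J)\ge\ell$ satisfies
\[
  \text{(R1)}\ \ \ex(J)\le\theta w(J),\qquad
  \text{(R2)}\ \ w(B\cap J)\ge c\,w(J),\qquad
  \text{(R3)}\ \ w(A\cap J)\ge c\,w(J).
\]
An error set $X$ is a \emph{regular failure} if the decoder fails on $X$, its witness $P$ is regular, and $X\setminus P$ is $C_2$-sparse.
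Let $q_*$ be the probability of a regular failure.
\end{definition}

For a nontrivial path $Q$, let $\cN(Q)$ be the set of edges with an endpoint within distance $r$ of $Q$.
For trivial $Q$, let $\cN(Q):=\emptyset$.
Split a path $R$ starting at $s$ into its \emph{tail} $T$, formed by its last $\min\{4r,|R|\}$ edges, and its \emph{body} $Q$, the segment before the tail.
Let $U(R):=\cN(Q)\setminus T$.
These are the edges that the algorithm reveals after guessing $R$.
The tail stays unrevealed, because its errors are improbable and must be found one at a time.

\begin{definition}[Snapshot]
A \emph{snapshot} is a pair $\sigma=(R,\xi)$, where $R$ is a path starting at $s$ and $\xi\subseteq U(R)$.
Let $\pi(\sigma):=\Pr[X\cap U(R)=\xi]$.
The snapshot is \emph{complete} if $R$ ends at $t$.
An error set $X$ \emph{extends} $\sigma$ if $X\cap U(R)=\xi$ and its witness $P$ begins with $R$.
The \emph{value} of $\sigma$ is
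\[
  \val(\sigma):=\Pr[X\text{ is a regular failure extending }\sigma]/\pi(\sigma).
\]
\end{definition}

Let $\sigma$ be incomplete, with body $Q$ ending at $v$.
It is \emph{admissible} if $Q$ is the $(s,v)$-witness of $\xi$, this witness is regular, and $\xi\setminus Q$ is $C_2$-sparse.
Its \emph{label} is then $(v,\lfloor g_{sv}(\xi)\rfloor)$.
There are $O(m^2)$ labels.
For a label $\alpha$, let $\mass(\alpha)$ be the sum of $\pi(\sigma)$ over the admissible snapshots with this label.

An edge $e$ is \emph{allowed} at $\sigma$ if $e\notin U(R)$ and appending $e$ to $R$ gives a path $R'$.
In that case $U(R)\subseteq U(R')$.
A \emph{child} of $\sigma$ along $e$ is a snapshot $(R',\xi')$ with $\xi'\cap U(R)=\xi$.
We draw a random child by giving the edges of $U(R')\setminus U(R)$ fresh independent states.

A complete snapshot $(R,\xi)$ with tail $T$ receives a random \emph{score}.
Draw a uniformly random subset $A\subseteq T$.
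Let $Y$ consist of $\xi$, $A$, and fresh errors on the edges outside $U(R)\cup T$.
The score is $2^{|T|}\Pr[X\cap T=A]$ if $Y$ is a regular failure with witness $R$, and is $0$ otherwise.
Its mean is the value of the snapshot.

\subsection{The full algorithm}

\begin{algorithm}\label{alg:main}
The input is an instance satisfying~\eqref{eq:SA} and an integer $N$.
\begin{enumerate}
\item Set $\widehat q:=0$. Start with the single snapshot whose path is trivial, and give it weight $1$.
\item Perform $m$ \emph{rounds}.
In a round, group the current weighted snapshots by label into \emph{pools}, and let $\widehat q_\alpha$ be the total weight of the pool with label $\alpha$.
For every nonempty pool, repeat the following $N$ times independently.
\begin{enumerate}
\item Draw $\sigma$ from the pool in proportion to its weight, and draw $e\in E$ uniformly.
If $e$ is not allowed at $\sigma$, end this repetition.
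\item Draw a random child $\sigma'$ of $\sigma$ along $e$, and give it weight $m\widehat q_\alpha/N$.
\item If $\sigma'$ is complete, add its weight times its score to $\widehat q$.
Otherwise keep $\sigma'$ if it is admissible.
\end{enumerate}
The kept children are the current snapshots of the next round.
\item Return $\widehat q$.
\end{enumerate}
\end{algorithm}

Witnesses, gaps, regularity and sparsity can all be computed or tested in time $e^{O(L)}$.
So the algorithm runs in time $e^{O(L)}N^{O(1)}$.
Its accuracy rests on two lemmas.

\begin{lemma}[Regularity]\label{lem:regular}
We have $(1-\eps/2)q\le q_*\le q$.
\end{lemma}

\begin{lemma}[Influence]\label{lem:influence}
There is a number $\Lambda=e^{O(L)}$ such that every incomplete snapshot $\sigma$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If a regular failure extends $\sigma$, then $\sigma$ is admissible, and the next edge of the witness of that failure is allowed at $\sigma$.
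\item Let $\sigma$ be admissible with label $\alpha$.
Then the value of each incomplete child of $\sigma$, and every possible score of each complete child, is at most $\Lambda q/\mass(\alpha)$.
\end{enumerate}
\end{lemma}

\section{The prediction martingale}\label{sec:martingale}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{prediction} $S_i$ as the value of $\widehat q$ after round $i$, plus the sum of weight times value over the snapshots kept in that round.
Then $S_0=q_*$, and $S_m$ is the output.

By Lemma~\ref{lem:influence}(a), the value of an incomplete snapshot is the sum, over the allowed edges, of the mean value of a random child along that edge.
Also, inadmissible incomplete children have value zero.
Call the weight of a child times its value, or times its score if it is complete, the \emph{contribution} of the repetition.
The $N$ repetitions of a pool then contribute, in expectation, exactly the share of that pool in the previous prediction.
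Hence $(S_i)$ is a nonnegative martingale.

Each snapshot has at most one parent.
By induction over the rounds, the expected weight placed on an admissible snapshot $\sigma$ is therefore at most $\pi(\sigma)$.
So $\E\widehat q_\alpha\le\mass(\alpha)$ in every round.
Let $H=O(m^3)$ be eight times the number of pairs of a round and a label.
For the analysis, stop before the first round in which some pool has $\widehat q_\alpha>H\mass(\alpha)$.
By Markov's inequality this happens with probability at most $1/8$.

In a round $i$ that is executed before stopping, Lemma~\ref{lem:influence}(b) bounds every contribution by $b:=mH\Lambda q/N$.
Given the past, the contributions are independent and nonnegative, and their means add up to at most $S_{i-1}$.
So the conditional variance of $S_i$ is at most $bS_{i-1}$.
The stopped martingale thus has final variance at most $mbq_*\le m^2H\Lambda q^2/N$.

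Take $N:=\lceil32m^2H\Lambda/\eps^2\rceil=e^{O(L)}$.
By Chebyshev's inequality, the stopped martingale ends within $\eps q/2$ of $q_*$ with probability at least $7/8$.
With Lemma~\ref{lem:regular}, the output is within $\eps q$ of $q$ with probability at least $3/4$.
\end{proof}

\section{Shifting the gap}\label{sec:stability}

\subsection{Errors off the witness}

We first show that conditioning on a small gap does not make the errors off the witness dense.

\begin{lemma}\label{lem:sparse}
There is a constant $C_1$ such that, for all $C\ge C_1$ and all real $k$,
\begin{align*}
  \Pr[X\text{ is not $C$-sparse}]&\le e^{-CL/2},\\
  \Pr[g(X)\le k\text{ and }X\setminus P\text{ is not $C$-sparse}]&\le e^{-CL/2}F(k).
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, the first probability is at most $e^{O(L)}p^{CL/\lambda}$, which suffices.

For the second, let $S$ be a connected set of at most $L$ edges with more than $CL/\lambda$ edges of $X\setminus P$.
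Let $M:=M(X\oplus P)$, and consider the components $\Gamma$ of $(X\cup M)\setminus P$.
The set $(X\oplus M)\setminus P$ has empty boundary.
So $\partial((X\oplus M)\cap\Gamma)$ is either empty or $\{s,t\}$, and the latter holds for an even number of components.
Let $Y$ be the union of the components that contain an edge of $S$, together with one more component if necessary, so that $\partial(X\cap Y)=\partial(M\cap Y)$.

Let $a:=w(X\cap Y)\ge CL/\lambda$.
As $M$ is lightest, $w(M\cap Y)\le a$.
Thus $S\cup Y$ is a union of at most two connected sets and has at most $L+2a$ edges.
Let $X':=X\setminus Y$.
The set $M\setminus Y$ has the same boundary as $X'\oplus P$, and $f(X)\le f(X')+w(M\cap Y)$.
Hence $g(X')\le g(X)\le k$.
By~\eqref{eq:ratio}, the error sets $X$ that produce a given set $X\cap Y$ have total probability at most $(\kappa p)^aF(k)$.
By~\eqref{eq:count}, the probability in question is at most
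\[
  F(k)\sum_{a\in CL/\lambda+\mathbb Z_{\ge0}}m^2e^{O(L+a)}p^a\le e^{O(L)-3CL/4}F(k).
\]
This proves the claim when $C_1$ is large.
\end{proof}

Sparse errors have little effect on the cycles near a path.
Call a set of edges a \emph{cluster} if all of its components, except at most one, contain an $s$-$t$ path.
Every cycle is a cluster.
So is the union of a path with any cycles that each share an edge with it.
If a cycle shares an edge with a path $Q$, its \emph{span} is the smallest segment of $Q$ containing all shared edges.

\begin{lemma}\label{lem:cycles}
Let $W$ be $C$-sparse. The following hold, with hidden constants depending on $C$.
\begin{enumerate}[label=(\alph*)]
\item Every cluster $S$ satisfies $w(S\cap W)=O((w(S)+L)/\lambda)$.
\item Let $A$ be a subset of a path $Q$. If a $(W\cup A)$-heavy cycle has span $J$, then
\[
  w(J\setminus A)\le\ex(J)+O((w(J)+L)/\lambda).
\]
\item Let $K$ be an edge-disjoint union of cycles, each sharing an edge with a path $J$. If $Y\cap K\subseteq W\cup J$, then
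\[
  \gain_Y(K)\le\ex(J)+O((w(J)+L)/\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By cutting a tour of a spanning tree of the adjacency relation, a connected set of $j$ edges is covered by $\lceil2j/L\rceil$ connected sets of at most $L$ edges.
By~\eqref{eq:SA}, an $s$-$t$ path has at least $L$ edges.
So $1+3|S|/L$ such sets cover $S$.
Hence $w(S\cap W)\le\eta(w(S)+L)$, where $\eta:=3\kappa C/\lambda$.

(b) The cycle $K$ visits both ends of $J$, so $w(K)\ge2(w(J)-\ex(J))$.
As it is heavy, $w(K)/2\le w(A\cap J)+\eta(w(K)+L)$.
Together these give $w(A\cap J)+\eta L\ge(1-2\eta)(w(J)-\ex(J))$, which implies the claim.

(c) Let $a:=w(K\cap J)$ and $b:=w(K\setminus J)$.
The set $J\oplus K$ has the same boundary as $J$, so $b\ge a-\ex(J)$.
Apply (a) to the cluster $K\cup J$:
\[
  \gain_Y(K)\le2a+2\eta(b+w(J)+L)-(a+b)\le\ex(J)+4\eta w(J)+2\eta L.\qedhere
\]
\end{proof}

\subsection{The exchange rate}

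\begin{lemma}[Stability]\label{lem:stability}
For every real $k$, we have $F(k)\le e^{O(|k|+L)}p^{-k/2}q$.
The hidden constant depends only on $\kappa$ and $C_1$.
\end{lemma}

\begin{proof}
Write $A:=P\cap X$ and $B:=P\setminus X$.

\emph{The case $k\ge0$.}
By~\eqref{eq:long} and~\eqref{eq:lower}, $F(k)\le e^{O(D+L)}p^{-k/2}q$.
This settles $k\ge D/10$, so let $k<D/10$.
We first discard three parts of the event $g(X)\le k$.
\begin{itemize}
\item By~\eqref{eq:long} and~\eqref{eq:lower}, the part with $\ex(P)\ge CD/\lambda$ has probability at most $e^{O(D+L)-CD/2}p^{-k/2}q$.
Fix a constant $C$ so large that this is at most $e^{O(L)}p^{-k/2}q$.
\item The part with $w(B)\le w(P)/3$ has probability at most $me^{O(D)}p^{2D/3}\le e^{O(L)}q$, by a union bound over coloured paths.
\item The part in which $X\setminus P$ is not $C_1$-sparse has probability at most $F(k)/2$, by Lemma~\ref{lem:sparse}.
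\end{itemize}
It suffices to bound the probability of the remaining sets $X$.
We turn each of them into a failure by adding errors on one short segment.

By the covering property, the segments $J$ with $w(B\cap J)<w(J)/20$ cover at most $w(P)/10$ of the weight of $B$.
Likewise, those with $\ex(J)>20Cw(J)/\lambda$ cover weight at most $D/10\le w(P)/10$.
So some edge $e\in B$ lies in no segment of either kind.
Let $\beta:=k/2+C'(k+L)/\lambda$, for a constant $C'\ge1$ to be chosen.
Then $1\le\beta\le\min\{D/3,k+L\}$.
Let $I$ be a minimal segment containing $e$ with $w(B\cap I)\ge\beta$.
Put $Y:=B\cap I$ and $X':=X\cup Y$.
Then $w(Y)\le\beta+\kappa$ and $w(I)\le20(\beta+\kappa)$.

Consider an $X'$-heavy cycle that contains an edge of $Y$, and let $J$ be the union of its span with $I$.
This segment contains $e$.
By the choice of $e$ and Lemma~\ref{lem:cycles}(b),
\[
  w(J)/20\le w(B\cap J)\le w(Y)+O((w(J)+L)/\lambda),
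\]
so $w(J)=O(\beta)$.
Therefore all such cycles meet $P$ within one segment of weight $O(\beta)$ that contains $e$.
By Lemmas~\ref{lem:surgery}(c) and~\ref{lem:cycles}(c),
\[
  g(X')\le k-2\beta+O((\beta+L)/\lambda)\le(O(1)-2C')(k+L)/\lambda ,
\]
where $O(1)$ does not depend on $C'$.
So $g(X')\le-1$ for a suitable $C'$.
There are at most $me^{O(\beta)}$ possibilities for $Y$.
By~\eqref{eq:ratio}, the remaining sets $X$ have probability at most
\[
  me^{O(\beta)}p^{-\beta-\kappa}F(-1)\le e^{O(k+L)}p^{-k/2}q .
\]

\emph{The case $k=-h<0$.}
If $h\le8\kappa$, use $F(k)\le F(0)$ and $p^{-h/2}=e^{O(L)}$.
Otherwise, Lemma~\ref{lem:surgery}(a) gives $w(A)\ge w(P)/2$ and $w(A)\ge h$.
Cut $P$ greedily into segments whose errors have weight in $(h/2-\kappa,h/2]$, leaving a remainder whose errors have weight at most $h/2\le w(A)/2$.
There are at least $w(A)/h\ge w(P)/(2h)$ full segments, so one of them has weight at most $2h$.
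Erasing its errors raises the gap by at most $h$.
By~\eqref{eq:count} and~\eqref{eq:ratio}, $F(-h)\le me^{O(h)}p^{h/2-\kappa}F(0)$.
The first case bounds $F(0)$.
\end{proof}

\section{Regularity}\label{sec:regular}

We prove Lemma~\ref{lem:regular} in four steps.
Each step discards error sets with $g(X)\le0$ of total probability at most $e^{-L}q$, and later steps consider only the sets that remain.
This suffices, as $4e^{-L}\le\eps/2$.
Throughout, $A:=P\cap X$ and $B:=P\setminus X$.

\subsection{Sparsity and excess}

\paragraph{Step 1: sparsity.}
By Lemma~\ref{lem:stability}, $F(0)\le e^{O(L)}q$.
By Lemma~\ref{lem:sparse}, for a large constant $C_2\ge C_1$ we may discard the sets $X$ for which $X\setminus P$ is not $C_2$-sparse.

\paragraph{Step 2: condition (R1).}
Fix a coloured path $J$ with errors of weight $a$ and non-errors of weight $b$, whose ends are at distance $d$.
If it is a segment of the witness of $X$, then Lemma~\ref{lem:surgery}(a) gives $g(X\setminus J)\le a-b+d$.
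By~\eqref{eq:ratio} and Lemma~\ref{lem:stability}, such sets $X$ have probability at most
\[
  (\kappa p)^aF(a-b+d)\le e^{O(w(J)+L)}p^{(a+b-d)/2}q=e^{O(w(J)+L)}p^{\ex(J)/2}q .
\]
If $J$ violates (R1), then $w(J)\ge L$ and $p^{\ex(J)/2}\le e^{-C_3w(J)/2}$.
By~\eqref{eq:count}, the sum over these $J$ is at most $e^{-L}q$ when $C_3$ is large.
We also take $C_3$ large enough for the similar sum at the end of the proof of Lemma~\ref{lem:gluing}.

\subsection{Both colours are frequent}

Moving errors along the witness does not change the power of $p$.
For (R2) and (R3), the gain must therefore come from the number of choices.
We use the following double counting.

\begin{lemma}\label{lem:double}
Let $\mathcal B$ be an event and $j\ge1$.
Suppose that each $X\in\mathcal B$ has at least $n_1$ \emph{images} $X'$, each satisfying
\[
  |X\oplus X'|=j\qquad\text{and}\qquad g(X')\le2(w(X)-w(X'))+O(j/\lambda).
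\]
Suppose that each set is an image of at most $n_2$ members of $\mathcal B$.
Then $\Pr[\mathcal B]\le(n_2/n_1)e^{O(j+L)}q$.
\end{lemma}

\begin{proof}
Group the pairs $(X,X')$ by $h:=\lceil w(X)-w(X')\rceil$, which satisfies $|h|\le\kappa j$.
By~\eqref{eq:ratio},
$n_1\Pr[\mathcal B]\le n_2\sum_h\kappa^jp^{h-1}F(2h+O(j/\lambda))$.
Now apply Lemma~\ref{lem:stability}.
\end{proof}

In both remaining steps, fix the number $i$ of edges of a violating segment $J$, and choose one such segment for each $X$.
Let $j:=\lceil c\kappa i\rceil$.
We take $C_4\ge1/c$, so that $c\ell\le j\le2c\kappa i$.
The rare colour occupies at most $j$ edges of $J$.
We will obtain $n_1\ge(80\kappa^3c)^{-j}$ and $n_2\le me^{O(j)}$, where neither this hidden constant nor the one in Lemma~\ref{lem:double} depends on $c$ or $C_4$.
For small $c$, Lemma~\ref{lem:double} then gives the bound $e^{-j+O(L)}q$.
As $j\ge cC_4L$, the sum over $i\le m$ is at most $e^{-L}q$ when $C_4$ is large.

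\paragraph{Step 3: condition (R2).}
The images are the sets $X':=X\setminus Y$, where $Y$ consists of $j$ edges of $A\cap J$.
They satisfy $g(X')\le2w(Y)$, and there are at least $\binom{i-j}{j}\ge(4\kappa c)^{-j}$ of them.

To bound $n_2$, we describe $J$ and $Y$ given $X'$.
Call an interior vertex of $J$ \emph{dirty} if it is incident to an edge of $X\setminus P$.
By Lemma~\ref{lem:cycles}(a), applied to $J$ and its adjacent edges, there are $O(i/\lambda)\le j$ dirty vertices.
Since $\lambda$ is large, there are at most $e^j$ possibilities for their positions along $J$.
Specify these positions and the directed first edge of $J$, and then follow $J$.
At a vertex that is not dirty, any edge of $X'$ other than the arriving edge is the next edge of $J$.
So the next edge has to be specified only at dirty vertices, and at the at most $2j$ places where it is not in $X'$.
Finally, specify $Y$ as a subset of $J\setminus X'$.
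This gives $n_2\le2m\,e^j\kappa^{3j}4^j$.

\paragraph{Step 4: condition (R3).}
Now we add errors to $J$, and we need each of them to have almost its full effect on the gap.
Call an edge $e\in B\cap J$ \emph{clean} if
\begin{enumerate}[label=(\roman*),nosep]
\item its distance along $J$ from each end of $J$ is at least $w(J)/3$;
\item every segment $I$ of $J$ containing $e$ has $\ex(I)\le100\theta w(I)$;
\item every cycle $K\ni e$ with $K\cap P\subseteq J$ has $w(K\cap X)\le w(K)/(10\kappa)$.
\end{enumerate}

We first show that there are many clean edges.
The edges of $J$ satisfying (i) have weight at least $w(J)/4$.
By (R1) and the covering property, those violating (ii) have weight at most $w(J)/50$.
Go through the cycles that violate (iii) for some edge of $J$, in decreasing order of weight, and select each one that is edge-disjoint from those already selected.
Let $\omega$ be the total selected weight.
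The selected cycles and $J$ form a cluster, so Lemma~\ref{lem:cycles}(a) gives
\[
  \omega/(10\kappa)\le c\,w(J)+O((\omega+w(J))/\lambda),\qquad\text{and hence}\qquad\omega\le20\kappa c\,w(J).
\]
Let $e$ satisfy (ii) and violate (iii).
Its violating cycle shares an edge with a selected cycle $K$ of at least the same weight, and we charge $e$ to $K$.
The endpoints of the edges charged to $K$ are pairwise within distance $3w(K)/2$.
By (ii), these edges lie in a segment of weight at most $3w(K)$.
Altogether the clean edges have weight at least $(1/4-c-1/50-60\kappa c)w(J)\ge w(J)/8$.

Keep every $(4\kappa+1)$-th clean edge, starting with the first.
This leaves at least $i/(40\kappa^2)$ edges, any two of which are at distance at least $4\kappa$ along $J$.
The images are the sets $X':=X\cup Y$, where $Y$ consists of $j$ of these edges.
Thus $n_1\ge(80\kappa^3c)^{-j}$.
By Lemma~\ref{lem:surgery}(c), $X'$ has witness $P$.
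So, given $X'$, there are at most $m$ choices for $J$, and $Y$ is a subset of the at most $2j$ edges of $X'\cap J$.
Thus $n_2\le m4^j$.

It remains to bound $g(X')$.
Let $K$ be an $X'$-heavy cycle containing an edge of $Y$, and let $I$ be its span on $P$.
Suppose that $I\not\subseteq J$.
By (i), $w(I\cap J)\ge w(J)/3$, while $w(X'\cap J)\le(c+2c\kappa^2)w(J)\le w(J)/6$.
Applying (R2) to the at most two parts of $I\setminus J$, we get
\[
  w(I\setminus X')\ge w(J)/6+c\,(w(I)-w(J)-2\ell)\ge c\,w(I).
\]
But $L\le w(J)\le3w(I)$ and $\ex(I)\le\ex(I\cup J)\le4\theta w(I)$, so this contradicts Lemma~\ref{lem:cycles}(b).

Hence $I\subseteq J$.
By (iii), $w(K\cap X)\le w(K)/10$, so $w(K\cap Y)\ge2w(K)/5$.
If $K$ contained two or more edges of $Y$, their spacing would give $w(I)\ge3w(K\cap Y)$.
By (ii), $w(K)\ge2(w(I)-\ex(I))\ge w(I)$, which is a contradiction.
So $K$ contains a single edge $e$ of $Y$, and $w(K)\le5\kappa/2$.
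Now (iii) shows that $K\cap X=\emptyset$.
Consequently $\gain_{X'}(K)=2w_e-w(K)\le\ex(\{e\})\le100\theta\kappa$.
By Lemma~\ref{lem:surgery}(c), $g(X')\le-2w(Y)+O(j/\lambda)$, as required.
This completes the proof of Lemma~\ref{lem:regular}.\qed

\section{The influence of a sample}\label{sec:influence}

\subsection{Locality}

Let $Q_1$ be a regular coloured path from $s$ to $u\ne t$, and let $Q_2$ be a regular coloured path from $u'\ne s$ to $t$.
They are \emph{separated} if one of them is trivial, or if all vertices $y$ of $Q_1$ and $y'$ of $Q_2$ satisfy
\begin{equation}\label{eq:separated}
  \dist(y,y')\ge3r+(1-\theta)\bigl(w(Q_1[y,u])+w(Q_2[u',y'])\bigr).
\end{equation}
In either case $\cN(Q_1)\cap\cN(Q_2)=\emptyset$.

\begin{lemma}[Locality]\label{lem:local}
Let $Q_1,Q_2$ be separated, and let $W$ be $4C_2$-sparse.
Let $X$ agree with the colourings of $Q_1$ and $Q_2$, and let $X\setminus(Q_1\cup Q_2)\subseteq W$.
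\begin{enumerate}[label=(\alph*)]
\item We have $f(X\oplus Q_1\oplus Q_2)-f(X)=g_{su}(X)+g_{u't}(X)$.
\item Let $i\in\{1,2\}$. Suppose that $X'$ agrees with $X$ on $\cN(Q_i)$, and that $X'\setminus Q_i\subseteq W$.
Then $X$ and $X'$ have the same gap, and the same witness if any, for the two ends of $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, call a cycle \emph{heavy} if it is $(W\cup Y_1\cup Y_2)$-heavy for some choice of a colour class $Y_1$ of $Q_1$ and a colour class $Y_2$ of $Q_2$.

We first show that a heavy cycle $K$ has weight at most $3\ell$.
Suppose that it shares edges with both paths.
Let $y$ be the first vertex of its span on $Q_1$, and $y'$ the last vertex of its span on $Q_2$.
Put $\mu:=w(Q_1[y,u])+w(Q_2[u',y'])$.
By (R2) and (R3), $w(K\cap(Y_1\cup Y_2))\le(1-c)\mu+2\ell$.
As $w(K)\ge2\dist(y,y')$, Lemma~\ref{lem:cycles}(a) gives
\[
  (1-O(1/\lambda))\dist(y,y')\le(1-c)\mu+3\ell ,
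\]
which contradicts~\eqref{eq:separated}.
So $K$ shares edges with at most one of the paths.
By Lemma~\ref{lem:cycles}(b) and regularity, its span, if it has one, has weight less than $\ell$.
Hence $w(K)/2\le\ell+O((w(K)+L)/\lambda)$, and $w(K)\le3\ell$.
By~\eqref{eq:SA}, $K$ does not visit both terminals, so it is connected.

Let $H$ be the union of $Q_1$, $Q_2$ and all heavy cycles.
If $Q_i$ is nontrivial, let $\Gamma_i$ be the component of $H$ containing it.
We claim that $\Gamma_i\subseteq\cN(Q_i)$.
Take an edge of $\Gamma_i$ outside $Q_1\cup Q_2$, and a shortest chain of heavy cycles linking it to $Q_1\cup Q_2$, in which consecutive members share a non-terminal vertex.
Let $S$ be the union of all cycles of the chain but the last.
Each of these has at least half of its weight in $W$, and each edge lies in at most two of them.
So $w(S\cap W)\ge w(S)/4$.
As $S$ is connected, Lemma~\ref{lem:cycles}(a) gives $w(S)\le\ell$.
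Thus all of $\Gamma_i$ is within distance $4\ell$ of the nontrivial paths among $Q_1,Q_2$.
Since $\Gamma_i$ is connected, \eqref{eq:separated} proves the claim.

Now let $Y$ be any subset of a set $W\cup Y_1\cup Y_2$ as above.
Then $K(Y)\subseteq H$.
For each component $\Gamma$ of $H$, the set $K(Y)\cap\Gamma$ has empty boundary, so it is the unique such subset of $\Gamma$ with maximum perturbed gain.
In particular, it depends only on $Y\cap\Gamma$.
By~\eqref{eq:gain}, $f(Y)-w(Y\setminus H)$ is therefore a sum of one term for each component $\Gamma$, and this term depends only on $Y\cap\Gamma$.

All the sets in the statement, with or without $Q_1$ or $Q_2$ flipped as required there, are of this form.
Flipping $Q_i$ changes only the term of $\Gamma_i$.
This proves (a), and the equality of the gaps in (b).
The witness in (b) is chosen among the paths in $Q_i\oplus K(X\oplus Q_i)\subseteq H$ with the same ends as $Q_i$.
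If $Q_i$ is nontrivial, one of these ends is a non-terminal, so all these paths lie in $\Gamma_i$.
They are therefore the same for $X$ and $X'$.
\end{proof}

\subsection{A substitute for Harris's inequality}

Let $\cE(y,z,k)$ be the event that $X$ has a regular $(y,z)$-witness $Q$, that $X\setminus Q$ is $2C_2$-sparse, and that $g_{yz}(X)\le k$.

\begin{lemma}[Gluing]\label{lem:gluing}
Let $v\ne t$ and $z\ne s$ be vertices, and let $d:=\dist(v,z)$.
For all real $k,k'$,
\[
  \Pr[\cE(s,v,k)]\,\Pr[\cE(z,t,k')]\le e^{O(|k+k'|+d+L)}\,p^{-(k+k'+d)/2}\,q .
\]
\end{lemma}

\begin{proof}
Take $X_1\in\cE(s,v,k)$ and $X_2\in\cE(z,t,k')$, with witnesses $P_1$ and $P_2$.
For vertices $y$ of $P_1$ and $y'$ of $P_2$, let $\mu(y,y'):=w(P_1[y,v])+w(P_2[z,y'])$.

\emph{The shortcut.}
Choose $(u_0,u_0')$ to maximise $(1-\theta)\mu(y,y')-\dist(y,y')$.
The maximum is at least $-d$, which is the value at $(v,z)$.
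From $u_0$, walk along $P_1$ towards $s$ until weight at least $2r$ has been covered or $s$ is reached, and call the resulting vertex $u$.
Obtain $u'$ from $u_0'$ in the same way, walking towards $t$.
Let $Q_1:=P_1[s,u]$ and $Q_2:=P_2[u',t]$.
By maximality, all $y$ on $Q_1$ and $y'$ on $Q_2$ satisfy
\[
  \dist(y,y')\ge(1-\theta)\bigl(\mu(y,y')-\mu(u_0,u_0')\bigr).
\]
Hence $Q_1$ and $Q_2$ are separated.
Put $\mu:=\mu(u,u')$.
The two walks increase the distance by at most their total weight, so
\begin{equation}\label{eq:saving}
  \mu-\dist(u,u')\ge\mu(u_0,u_0')-\dist(u_0,u_0')\ge\theta\mu(u_0,u_0')-d\ge\theta\mu-5\theta r-d .
\end{equation}

Call the two coloured segments $P_1[u,v]$ and $P_2[z,u']$ the \emph{record} of the pair $(X_1,X_2)$.
Let $a$ and $b$ be the total weights of their errors and of their non-errors, so that $a+b=\mu$.
Erase these errors from $X_1$ and $X_2$, respectively, to get $X_1'$ and $X_2'$.
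By Lemma~\ref{lem:surgery}(a) and~(b), $Q_i$ is the witness of $X_i'$ for its ends, and
\[
  g_{su}(X_1')+g_{u't}(X_2')\le k+k'+a-b .
\]

\emph{The swap.}
Exchange the parts of $X_1'$ and $X_2'$ that lie in $\cN(Q_2)$.
Let $Y$ be the resulting set that equals $X_2'$ on $\cN(Q_2)$ and $X_1'$ elsewhere, and let $Y'$ be the other one.
Apply Lemma~\ref{lem:local} to $Y$, with $W:=(X_1\setminus P_1)\cup(X_2\setminus P_2)$.
It shows that $Q_2$ is the $(u',t)$-witness of $Y$, and that
\[
  g(Y)\le f(Y\oplus Q_1\oplus Q_2)-f(Y)+\dist(u,u')\le h,
  \quad\text{where } h:=k+k'+a-b+\dist(u,u').
\]
Given the record and $(Y,Y')$, we can therefore find $Q_2$, undo the swap, and recover $(X_1,X_2)$.
The swap preserves the product of the two probabilities.
By~\eqref{eq:ratio}, the pairs with a given record thus have total probability at most $(\kappa p)^aF(h)$.

We have $|h|\le|k+k'|+2\mu+d$ and $a-h/2=(\mu-\dist(u,u')-k-k')/2$.
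By Lemma~\ref{lem:stability} and~\eqref{eq:saving}, and since $p^{-5\theta r}=e^{O(L)}$,
\[
  (\kappa p)^aF(h)\le e^{O(\mu)-C_3\mu/2}\cdot e^{O(|k+k'|+d+L)}p^{-(k+k'+d)/2}q .
\]
By~\eqref{eq:count}, there are at most $m^2e^{O(\mu)}$ records of weight at most $\mu$.
The constants in the two terms $O(\mu)$ depend only on $\kappa$ and $C_1$.
So the sum over all records converges geometrically when $C_3$ is large.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:influence}}

Let $\sigma=(R,\xi)$ have tail $T$ and body $Q$, and let $Q$ end at $v$.
Suppose that a regular failure $X$ extends $\sigma$.
Let $e$ be the next edge of its witness $P$, and let $z$ be the far end of $e$.
Put
\[
  T^+:=T\cup\{e\},\qquad Q_2:=P[z,t],\qquad X':=X\setminus T^+ .
\]
If $Q$ is nontrivial, then $T$ has $4r$ edges.
In that case (R1) shows that $Q$ and $Q_2$ satisfy~\eqref{eq:separated}, and that $e\notin\cN(Q)$.
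So in all cases $Q$ and $Q_2$ are separated, and $X'\cap\cN(Q)=\xi$.

\paragraph{Proof of (a).}
We have just seen that $e$ is allowed.
By Lemma~\ref{lem:surgery}(b), $Q$ is the $(s,v)$-witness of $X\setminus P[v,t]$.
This set and $\xi$ both agree with $X'$ on $\cN(Q)$.
Lemma~\ref{lem:local}(b), with $W:=X\setminus P$, shows that $Q$ is the $(s,v)$-witness of $\xi$ and that
\begin{equation}\label{eq:samegap}
  g_{sv}(X')=g_{sv}(\xi).
\end{equation}
Regularity and sparsity pass to segments and subsets, so $\sigma$ is admissible.

\paragraph{Proof of (b).}
Let $\alpha=(v,k)$.
By Lemma~\ref{lem:sparse}, the errors on any fixed set of edges are $C_2$-sparse with probability at least $1/2$.
We first show that
\begin{equation}\label{eq:mass}
  \mass(\alpha)\le e^{O(L)}\Pr[\cE(s,v,k+1)].
\end{equation}
There are $e^{O(L)}$ possible tails, so fix one, say $T_0$.
Take an admissible snapshot with label $\alpha$, tail $T_0$, body $Q_0$ and errors $\xi_0$.
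Add any $C_2$-sparse set $\zeta\subseteq E\setminus(\cN(Q_0)\cup T_0)$.
By Lemma~\ref{lem:local}(b), with the second path trivial, $\xi_0\cup\zeta$ lies in $\cE(s,v,k+1)$ and has witness $Q_0$.
In particular, it determines the snapshot.
The sets $\xi_0\cup\zeta$ obtained from one snapshot have total probability at least $2^{-4r-1}$ times that of the snapshot.
This proves~\eqref{eq:mass}.

Now fix a child $\sigma'=(R',\xi')$ of $\sigma$ along an edge $e$, with body $Q'$ and tail $T'$.
This fixes $T^+$ and $z$.
Fix also a colouring of $T^+$, with errors of weight $a$ and non-errors of weight $b$, and let $k':=a-b-k$.
Let $\mathcal X$ be the set of regular failures that extend $\sigma'$ and agree with this colouring, and suppose that it is not empty.
For $X\in\mathcal X$, Lemmas~\ref{lem:local}(a) and~\ref{lem:surgery}(a) give
\[
  g_{sv}(X')+g_{zt}(X')\le g(X)+a-b\le a-b .
\]
By~\eqref{eq:samegap}, $g_{zt}(X')\le k'$.
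Also $\dist(v,z)\le a+b=O(L)$.
So~\eqref{eq:mass} and Lemma~\ref{lem:gluing} yield
\begin{equation}\label{eq:product}
  \mass(\alpha)\Pr[\cE(z,t,k')]\le e^{O(L)}p^{-(1+(a-b)+(a+b))/2}q=e^{O(L)}p^{-a}q .
\end{equation}
The tail $T'$ is $T^+$ with at most one edge removed, so its errors have weight at least $a-\kappa$.
Their probability will cancel the factor $p^{-a}$.

Suppose first that $z=t$.
Then $k'\ge g_{tt}(X')=0$, so $\Pr[\cE(t,t,k')]\ge1/2$.
A nonzero score arises from a colouring for which $\mathcal X$ is not empty, and it is at most $(2\kappa)^{4r}p^{a-\kappa}$.
By~\eqref{eq:product}, this is at most $e^{O(L)}q/\mass(\alpha)$.

Suppose next that $z\ne t$, and let $U':=U(R')$.
Take $X\in\mathcal X$.
If $Q'$ is nontrivial, it is followed on $P$ by the $4r$ edges of $T'$ and then by $Q_2$.
So (R1) gives $U'\cap\cN(Q_2)=\emptyset$.
For a $C_2$-sparse set $\zeta\subseteq U'$, put $X'':=(X'\setminus U')\cup\zeta$.
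This set agrees with $X'$ on $\cN(Q_2)$, and so does $X\setminus P[s,z]$, whose $(z,t)$-witness is $Q_2$ by Lemma~\ref{lem:surgery}(b).
As $Q\subseteq U'$, we may apply Lemma~\ref{lem:local}(b) with $W:=(X\setminus P)\cup\zeta$.
It shows that $X''\in\cE(z,t,k')$.

The map $(X,\zeta)\mapsto X''$ is injective, because $X$ is fixed on $U'\cup T^+$.
Outside $U'$, it only erases the errors on $T'$.
Therefore
\[
  \frac{\Pr[\mathcal X]}{\pi(\sigma')}\cdot\frac12\le\kappa^{4r}p^{a-\kappa}\Pr[\cE(z,t,k')]\le\frac{e^{O(L)}q}{\mass(\alpha)},
\]
where the last step is~\eqref{eq:product}.
Summing over the at most $2^{4r+1}$ colourings of $T^+$ gives $\val(\sigma')\le e^{O(L)}q/\mass(\alpha)$.\qed

\end{document}
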